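\documentclass[a4paper,aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ghost free low temperature phase transition of conformally dressed black holes in Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the exact charged Anti-de Sitter black holes with conformal scalar hair $\phi\propto 1/r$ in $D\geq5$ dimensions describe scalar condensation at low temperature. We give a necessary and sufficient condition for the transition, and show that it is unique and of first order. For spherical horizons the condensate is always a ghost, and the five-dimensional phase proposed in the literature also has an exponentially growing mode. Condensation without this ghost is possible if and only if the horizon is hyperbolic and $D\geq7$. In each of these dimensions we construct a model whose hairy phase has positive entropy and specific heat and, in an explicit range of chemical potentials, is stable under radial perturbations including backreaction. The transition persists on an open set of couplings, so it does not need the fine tuning required by the exact solutions.
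\end{abstract}

\maketitle

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, a black hole that acquires scalar hair below a critical temperature describes the onset of an ordered phase in a strongly coupled field theory \cite{Gubser,HHH}. The hairy geometry is usually known only numerically, which makes exact examples valuable. Some are known for hyperbolic horizons and suitable self-interactions \cite{MTZ,MM,Ren}. A different source of examples is the theory of Oliva and Ray \cite{OR}, in which a real scalar field is conformally coupled to the Euler densities. If its couplings obey one constraint, it has exact hairy black holes in any dimension $D\geq5$ \cite{GLOR}. In $D=5$ these were found to dominate at high temperature \cite{GGO}. Galante, Giribet, Goya and Oliva \cite{GGGO} then added electric charge and found evidence of a transition at low temperature. That evidence came from the free energy curve for particular values of the parameters, and the favored branch had negative entropy.

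Later work has not settled whether this transition can be realized consistently. Hennigar and Mann \cite{HM} discarded the negative entropy states and found van der Waals and reentrant transitions between black holes with the same hair. Refs.~\cite{Chernicoff,CGO} set aside altogether the sign of the hair that is favored at low temperature. Hennigar, Tjoa and Mann \cite{HTM} gave the thermodynamics of the charged solutions for any dimension and horizon curvature. They also studied ghosts around the maximally symmetric vacua, leaving perturbations of the black holes as an open problem. In their phase diagrams the contributions of the hair to the mass and to the entropy are tied as in the theory with quadratic couplings. All these solutions require tuned couplings, as do the stealth solutions of \cite{Babichev}.

Here we will settle the question for this family of black holes. The hair enters the metric through a constant $q$ and the entropy through a constant $z$, and we will see that it condenses at low temperature precisely when $q>0>z$. In particular, the transition suggested in \cite{GGGO} does take place, with positive entropy if the charge is large enough. However, the kinetic term of the scalar fluctuation turns out to be proportional to $q$ times the horizon curvature, for any couplings, and this makes every spherical condensate a ghost. A natural remedy is to use hyperbolic horizons, but with quadratic couplings $z$ then has the wrong sign. The cubic coupling, available for $D\geq7$, removes this obstruction. It leads to a transition driven by the chemical potential whose hairy phase is radially stable. Finally, we will show that these black holes and their transition survive when the constraint on the couplings is dropped.

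\section{The theory}

Let $n=D-2\geq3$, $\kappa=16\pi G$ and $2\Lambda=-n(n+1)/\ell^2$. The conformal matter of \cite{OR} is a Lovelock action for the metric $\tilde g=\phi^2g$ \cite{Chernicoff}, so the full action is
\begin{equation}
\mathcal I=\frac1\kappa\int d^Dx\Big[\sqrt{-g}\Big(R-2\Lambda-\frac14F^2\Big)+\sqrt{-\tilde g}\sum_{k=0}^{[(D-1)/2]}b_k\mathcal L_k\Big].
\label{action}
\end{equation}
The Euler densities and the associated tensors are
\begin{equation}
\mathcal L_k=\frac1{2^k}\,\delta^{\alpha_1\dots\alpha_{2k}}_{\beta_1\dots\beta_{2k}}\prod_{j=1}^k\tilde R^{\beta_{2j-1}\beta_{2j}}_{\alpha_{2j-1}\alpha_{2j}},\qquad
(E_k)^\alpha_\beta=\frac1{2^k}\,\delta^{\alpha\alpha_1\dots\alpha_{2k}}_{\beta\beta_1\dots\beta_{2k}}\prod_{j=1}^k\tilde R^{\beta_{2j-1}\beta_{2j}}_{\alpha_{2j-1}\alpha_{2j}},
\end{equation}
with $\mathcal L_0=1$ and $\mathcal L_1=\tilde R$. We take $\phi\geq0$ and, as in \cite{GGO,GGGO}, admit the solutions with $\phi=0$ in the ensemble.\footnote{If $\phi$ is written as a sufficiently high even power of a field $\varphi$, the action is polynomial in $\varphi$ and its derivatives \cite{Chernicoff}, and $\varphi=0$ is a solution. Ref.~\cite{GGGO} uses $\phi=\varphi^3$, and its couplings are our $b_k/\kappa$. Its branch with $\varphi<0$ is obtained here by $b_k\to-b_k$, so it is also covered.} Besides the Maxwell equations, the field equations are
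\begin{equation}
G^\alpha_\beta+\Lambda\delta^\alpha_\beta-\frac12\Big(F^{\alpha\lambda}F_{\beta\lambda}-\frac14F^2\delta^\alpha_\beta\Big)=t^\alpha_\beta\equiv\frac{\phi^D}{2}\sum_kb_k(E_k)^\alpha_\beta,\qquad
\sum_kp\,b_k\mathcal L_k=0,
\label{eom}
\end{equation}
where $p\equiv D-2k$ throughout.

Consider the configurations
\begin{equation}
ds^2=r^2\big(h_{ab}\,dx^adx^b+d\Sigma^2\big),\qquad\phi=\frac\rho r,\qquad\rho=Ne^\psi .
\label{ansatz}
\end{equation}
Here $\Sigma$ is a compact $n$-dimensional space of constant curvature $\sigma=0,\pm1$ and volume $V$, and $N>0$ is a constant. The fields $h_{ab}$, $r$ and $\psi$ depend on the two coordinates $x^a$. Then $\tilde g=\rho^2(h+d\Sigma^2)$ does not involve $r$. With indices $i,j,l,m$ on $\Sigma$, its curvature is
\begin{equation}
\rho^2\tilde R^{ab}_{cd}=\Big(\frac{R_h}2-\Box\psi\Big)\delta^{ab}_{cd},\qquad
\rho^2\tilde R^{ai}_{bj}=-B^a_b\,\delta^i_j,\qquad
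\rho^2\tilde R^{ij}_{lm}=s\,\delta^{ij}_{lm},
\label{curv}
\end{equation}
where all derivatives refer to $h$, and
\begin{equation}
s=\sigma-(\nabla\psi)^2,\qquad B_{ab}=\nabla_a\nabla_b\psi-\nabla_a\psi\nabla_b\psi+h_{ab}(\nabla\psi)^2 .
\end{equation}

It is convenient to collect the couplings in two polynomials,
\begin{equation}
U=\sum_kb_k\frac{n!}{(p-2)!}\,s^k\rho^p,\qquad Z=\sum_kk\,b_k\frac{n!}{p!}\,s^{k-1}\rho^p,
\label{UZ}
\end{equation}
with $1/(-1)!=0$, and to write $\theta=\rho\,\partial_\rho$ at fixed $s$. We write $U(\rho)$ and $Z(\rho)$ when $s=\sigma$. Since $D-p=2k$, a term by term comparison gives the identity
\begin{equation}
(D-\theta)U=2s\,\theta(\theta-1)Z,
\label{identity}
\end{equation}
which will be central in what follows.

The reduction of the Lovelock tensors on a warped product is standard (see, e.g., \cite{MWR}). It amounts to counting the ways in which the two indices of $h$ can be placed among the factors (\ref{curv}). One finds
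\begin{equation}
\rho^D\sum_kb_k\mathcal L_k=U+Z(R_h-2\Box\psi)-2\,\theta Z\,{\rm tr}B+4\,\partial_sZ\det B,
\end{equation}
where the trace and the determinant are those of $B^a_b$. In the same way, the stress tensor and the scalar equation are
\begin{align}
2r^Dt^a_b&=U\delta^a_b-2\,\theta Z\,\big(\delta^a_b\,{\rm tr}B-B^a_b\big),\label{stress}\\
0&=\theta U+\theta Z\,(R_h-2\Box\psi)-2\,\theta^2Z\,{\rm tr}B+4\,\theta\partial_sZ\det B.\label{scalar}
\end{align}
Where $\nabla r\neq0$, the Einstein equations along $\Sigma$ follow from the other equations by the Bianchi identity.

\section{Charged black holes}

The known hairy black holes \cite{GLOR,GGGO,HTM} are the configurations with $\psi=0$. Equation (\ref{scalar}) then holds for any $h$ provided
\begin{equation}
\theta U(N)=0,\qquad\theta Z(N)=0 .
\label{tuning}
\end{equation}
One of these conditions fixes $N$ and the other is the constraint on the couplings. We define
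\begin{equation}
q=\frac{U(N)}n,\qquad z=Z(N).
\end{equation}
Then $t^a_b=nq\,\delta^a_b/(2r^D)$, and the Einstein-Maxwell equations give
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Sigma^2,\qquad
f=\sigma-\frac m{r^{n-1}}-\frac q{r^n}+\frac{e^2}{r^{2n-2}}+\frac{r^2}{\ell^2},\qquad\phi=\frac Nr,
\label{bh}
\end{equation}
with $A_t=\sqrt{2n/(n-1)}\;e/r^{n-1}$. The Reissner-Nordstr\"om (RN) black hole has $\phi=0$ and $q=z=0$. For $D=5$ and $\sigma=1$, (\ref{tuning}) gives $N^2=-18b_1/(5b_0)$ and $10b_0b_2=9b_1^2$, and $q=4b_1N^3/5$, in agreement with \cite{GGGO}.

Evaluating (\ref{identity}) at $\rho=N$ shows that $q=0$ for planar horizons. For $\sigma=\pm1$ it gives
\begin{equation}
\theta^2Z(N)=\tfrac12\,nD\,\sigma q .
\label{key}
\end{equation}

In the coordinate $x=1/r$, the two-dimensional metric is
\begin{equation}
h=-H\,dt^2+\frac{dx^2}H,\qquad H=\frac1{\ell^2}+\sigma x^2-mx^{n+1}-qx^{n+2}+e^2x^{2n},\qquad R_h=-H'' .
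\label{H}
\end{equation}
The exterior region is $0\leq x\leq x_+=1/r_+$, where $r_+$ is the horizon radius. We have $H'(0)=0$ and $H'(x_+)=-\tau$, where $\tau\equiv4\pi T$ and $T$ is the Hawking temperature.

Notice that $\tilde g$ is regular at the conformal boundary $x=0$, where $\rho=N$ for the hairy solution and $\rho=0$ for RN. For both to belong to one ensemble, the boundary value of $\rho$ has to be left free. We therefore add the Myers boundary term for $\tilde g$ \cite{Myers,Chernicoff} and impose the resulting natural boundary condition, namely that the trace of the momentum conjugate to the induced metric of $\tilde g$ vanishes. This momentum is odd in the extrinsic curvature, so the condition holds whenever $H'(0)=\psi'(0)=0$, as it does for (\ref{bh}).

\section{Scalar field perturbations}

Let $q\neq0$, and consider radial perturbations, by which we mean arbitrary time dependent perturbations of all the fields within the class (\ref{ansatz}). Since $\rho$ is constant in the background, $\psi$ is gauge invariant at linear order.

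By (\ref{tuning}), the stress tensor (\ref{stress}) has no term linear in $\psi$. The linearized Einstein-Maxwell equations thus have the source $nq\,\delta^a_b/(2r^D)$ and, as in Birkhoff's theorem, they only allow constant shifts of $m$ and $e$ up to gauge transformations. Also by (\ref{tuning}), the perturbation of $h$ drops out of (\ref{scalar}), whose linear part is $(\theta^2U+R_h\,\theta^2Z)\psi-2\,\theta^2Z\,\Box\psi$. With the backreaction fully included, we therefore obtain
\begin{equation}
\Box\psi=W\psi,\qquad W=\gamma-\frac{H''}2,\qquad
\gamma=\frac{\theta^2U(N)}{2\,\theta^2Z(N)}=\sigma\Big(1-\frac{\theta^3Z(N)}{\theta^2Z(N)}\Big).
\label{master}
\end{equation}
The last equality follows by applying $\theta$ to (\ref{identity}).

The variation of (\ref{action}) with respect to $\psi$ is $V\sqrt{-h}/\kappa$ times the right hand side of (\ref{scalar}). This fixes the normalization of the quadratic action, and (\ref{key}) gives
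\begin{equation}
\mathcal I_2=\frac{nDV}{2\kappa}\,\sigma q\int d^2x\sqrt{-h}\,\big[(\nabla\psi)^2+W\psi^2\big],
\label{I2}
\end{equation}
with the natural boundary condition $\psi'(0)=0$. Hence, for any couplings,
\begin{equation}
\text{the scalar mode is a ghost if and only if }\ \sigma q>0 .
\label{ghost}
\end{equation}
We call the black hole ghost free when $\sigma q<0$.

For $\psi=e^{-i\omega t}\chi$ and $y=\int_0^xdx/H$, equation (\ref{master}) becomes $-\partial_y^2\chi+HW\chi=\omega^2\chi$ on the half line, with a Neumann condition at $y=0$. The quadratic form of this operator is
\begin{equation}
\mathcal Q[\chi]=\int_0^{x_+}\big(H\chi'^2+W\chi^2\big)\,dx .
\label{form}
\end{equation}
If $W>0$, this form is positive and there are no growing modes. Conversely, for $T>0$ the potential $HW$ decays exponentially in $y$, so a negative value of $\mathcal Q$ implies a bound state with $\omega^2<0$. The corresponding mode behaves as $e^{|\omega|(t-y)}$ near the horizon, so it grows in time and is regular on the future horizon. Taking $\chi=e^{-\epsilon y}$ with $\epsilon\to0$, we see that the black hole is unstable whenever
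\begin{equation}
\int_0^{x_+}W\,dx=\frac\gamma{r_+}+\frac\tau2<0 .
\label{unstable}
\end{equation}

We will also need the equation for modes that depend on $\Sigma$, in the approximation in which the metric is held fixed. Under $\tilde g\to e^{2\psi}\tilde g$ one has $\delta\mathcal L_k=-2k\psi\mathcal L_k-2k(p+1)(E_{k-1})^{\alpha\beta}\tilde\nabla_\alpha\tilde\nabla_\beta\psi$, and in the background
\begin{equation}
N^{2k-2}(E_{k-1})^i_j=(n-1)!\,\Big[\frac{\sigma^{k-1}}{(p-1)!}+\frac{(k-1)\sigma^{k-2}R_h}{(p+1)!}\Big]\delta^i_j .
\end{equation}
Since $k-1=(n-p)/2$, the Laplacian $\Delta_\Sigma\psi$ enters (\ref{scalar}) with coefficient $-\frac2n(\theta^3Z+\theta^2Z-\frac\sigma2R_h\theta^2Z)$. This gives
\begin{equation}
\Box\psi+\frac{2-\sigma W}n\,\Delta_\Sigma\psi=W\psi .
\label{angular}
\end{equation}
For $\sigma=-1$, the condition $W>0$ therefore stabilizes all these modes as well.

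\section{Black hole thermodynamics}

The mass and the Wald entropy of (\ref{bh}) are \cite{HTM}
\begin{equation}
M=\frac V\kappa\,nm,\qquad S=\frac V{4G}\,(r_+^n+z),
\end{equation}
and the temperature is given by
\begin{equation}
\tau r_+=(n+1)\frac{r_+^2}{\ell^2}+(n-1)(\sigma-\mu^2)+\frac q{r_+^n},\qquad\mu\equiv\frac e{r_+^{n-1}} .
\label{T}
\end{equation}
Up to the factor $\sqrt{2n/(n-1)}$, $\mu$ is the chemical potential. We measure free energies in units of $V/\kappa$. In the spirit of \cite{York}, we regard $M-TS$ at fixed $\tau$ and $e$ as a function of the horizon radius,
\begin{equation}
\mathcal F(r)=n\Big(\frac{r^{n+1}}{\ell^2}+\sigma r^{n-1}+\frac{e^2}{r^{n-1}}\Big)-\tau r^n-\frac{nq}r-\tau z .
\label{F}
\end{equation}
Its stationary points are the solutions of (\ref{T}). The same holds at fixed $\mu$ for the grand potential $\mathcal G(r)$, which is obtained by replacing $e^2/r^{n-1}$ with $-\mu^2r^{n-1}$.

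For $e\neq0$, $\mathcal F$ tends to $+\infty$ at both ends of the half line, so it has an absolute minimum. The minimizer is an outermost horizon. Indeed, for $\tau>0$ every larger radius has larger entropy and no smaller $\mathcal F$, and hence corresponds to a larger mass. Thermal AdS carries no charge and does not compete in this ensemble.

\section{Low temperature phase transition}

Fix $e\neq0$. Let $r_1$ and $r_0$ minimize (\ref{F}) with and without hair respectively, and let $\Delta(\tau)$ be the hairy free energy minus that of RN. We say that the scalar field condenses at low temperature if $\Delta<0$ for small $T$ and $\Delta>0$ for large $T$. This happens if and only if
\begin{equation}
q>0>z ,
\label{criterion}
\end{equation}
and in that case $\Delta$ changes sign exactly once.

To see this, evaluate each of the two functions (\ref{F}) at the minimizer of the other. This yields
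\begin{equation}
-\frac{nq}{r_1}-\tau z\;\leq\;\Delta\;\leq\;-\frac{nq}{r_0}-\tau z .
\label{sandwich}
\end{equation}
If $q<0$, then $\Delta>0$ at low temperature. If $q=0$, then $\Delta=-\tau z$ does not change sign. If $q>0$ and $z\geq0$, then $\Delta<0$ at all temperatures. So (\ref{criterion}) is necessary.

Now assume (\ref{criterion}). Then (\ref{sandwich}) gives $\Delta(0)<0$ and $r_1\leq r_0$. In fact $r_1<r_0$, because one radius cannot solve (\ref{T}) for two values of $q$. Each free energy is a minimum of functions that are affine in $\tau$ and $e^2$. It is therefore concave and locally Lipschitz in these variables, and almost everywhere
\begin{equation}
\frac{\partial\Delta}{\partial\tau}=r_0^n-r_1^n+|z|>|z|,\qquad
\frac{\partial\Delta}{\partial(e^2)}=n\big(r_1^{1-n}-r_0^{1-n}\big)>0 .
\label{monotone}
\end{equation}
Thus $\Delta$ has a single zero $\tau_c$, which decreases with $|e|$. The transition is of first order, with an entropy jump larger than $V|z|/(4G)$. By (\ref{sandwich}),
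\begin{equation}
\tau r_1\leq\lambda\ \ \text{for }\tau\leq\tau_c,\qquad\tau r_0\geq\lambda\ \ \text{for }\tau\geq\tau_c,\qquad\lambda\equiv\frac{nq}{|z|} .
\label{lambda}
\end{equation}
Moreover, (\ref{T}) with $\tau\geq0$ forces $r_+\to\infty$ as $|e|\to\infty$, uniformly in $\tau$. For large charge the entropy is therefore positive at all temperatures.

We can now combine (\ref{criterion}) with (\ref{ghost}). Planar black holes have $q=0$ and do not condense. For spherical black holes, condensation requires $q>0$, so the condensate is a ghost in every dimension and for all couplings.

More can be said if $b_k=0$ for $k\geq3$, which is the general case in $D=5,6$. Then $\theta Z$ is proportional to $\rho^n-N^2\rho^{n-2}$, and (\ref{key}) and (\ref{master}) give
\begin{equation}
z=-\frac{D\,\sigma q}{2(n-2)},\qquad\gamma=-\sigma(2n-3).
\label{quadratic}
\end{equation}
The first relation is the one used in \cite{HTM}. For $\sigma=1$ and $q>0$ it implies (\ref{criterion}), which establishes the transition suggested in \cite{GGGO} for every non-zero charge. However, (\ref{lambda}) gives $\tau r_1\leq2n(n-2)/D<2(2n-3)$ for all $T\leq T_c$. By (\ref{unstable}), the hairy black hole then has a growing mode at every positive temperature at which it dominates. In $D=5$ the instability is present whenever $2\pi Tr_+<3$, for either sign of $q$.

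For $\sigma=-1$, (\ref{quadratic}) shows that $q$ and $z$ have the same sign, so there is no condensation. Ghost free condensation therefore requires a hyperbolic horizon and at least a cubic coupling, and so $D\geq7$.

\section{Ghost free phase transition}
\label{model}

These conditions are also sufficient. Let $n\geq5$ and $\sigma=-1$. For $a>0$ and $0<\delta<4/n$, take $b_k=0$ for $k\geq4$ and
\begin{equation}
b_0=a\Big[\frac{4\delta}D-\frac{(n+1)(2+\delta)}6\Big],\quad
b_1=-\frac an,\quad
b_2=-\frac{a(2-\delta)(n-3)!}{2\,n!},\quad
b_3=-\frac{a(1-\delta)(n-5)!}{3\,n!}.
\label{couplings}
\end{equation}
All four couplings are negative. In particular, the potential $-b_0\phi^D$ is positive and the two-derivative term has the usual sign. From (\ref{UZ}),
\begin{align}
\theta Z&=a\rho^{n-4}(1-\rho^2)(\rho^2-1+\delta),\label{Zmodel}\\
U&=b_0\rho^{n+2}+a\Big[(n-1)\rho^n-\frac{(2-\delta)(n-3)}2\rho^{n-2}+\frac{(1-\delta)(n-5)}3\rho^{n-4}\Big].
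\end{align}
Conditions (\ref{tuning}) hold at $N=1$, where $\theta^2Z=-2a\delta$ and $\theta^3Z=-a[8+4(n-3)\delta]$. Hence
\begin{equation}
q=\frac{4a\delta}{nD},\qquad z=-\frac{2a(4-n\delta)}{n(n-2)(n-4)},\qquad
\gamma=\frac4\delta+2n-7,\qquad\lambda=\frac{2n(n-2)(n-4)\,\delta}{D(4-n\delta)} .
\label{data}
\end{equation}
So $q>0>z$, and the black hole is ghost free. We restrict the strength $a$ of the backreaction by
\begin{equation}
\max(q,|z|)<r_*^n,\qquad r_*^2\equiv\frac{n-2}{n+1}\,\ell^2 .
\label{strength}
\end{equation}

Let us first work at fixed chemical potential. The temperature (\ref{T}) is negative at $r_+=r_*$, and for $r_+\geq r_*$
\begin{equation}
r_+^2\,\frac{\partial\tau}{\partial r_+}\Big|_\mu=(n+1)\frac{r_+^2}{\ell^2}+(n-1)(1+\mu^2)-(n+1)\frac q{r_+^n}>n-4>0 .
\label{heat}
\end{equation}
The derivative at fixed $e$ is at least as large. Thus, for each $T\geq0$ and each $\mu$, there is exactly one hairy black hole with radius $r_1>r_*$. Its entropy and both its specific heats are positive. Its horizon is the outermost one, because at fixed $e$ the mass increases with the radius beyond $r_1$. By Descartes' rule, (\ref{T}) has only one other positive root. That root is a local maximum of $\mathcal G$ adjacent to the minimum $r_1$, so it never dominates.\footnote{Off shell, $\mathcal G\to-\infty$ as $r\to0$, where the entropy is negative. As usual, we compare solutions of the field equations.} The RN black hole is unique and also has $r_0>r_*$.

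The argument of the previous section now applies to $\mathcal G$ on $r\geq r_*$, with $\partial\Delta/\partial(\mu^2)=n(r_0^{n-1}-r_1^{n-1})>0$. There is a single line of first order transitions $T_c(\mu)$, and the hairy black hole dominates below it. To locate this line, write (\ref{T}) as
\begin{equation}
\tau\ell=\frac{v\,\sqrt{n+1}}{\sqrt{v+(n-1)(1+\mu^2)-q/r_+^n}},\qquad v=\tau r_+ .
\end{equation}
The right hand side increases with $v$ and with $q/r_+^n$. Applying (\ref{lambda}) to each of the two phases gives a lower and an upper bound, which combine into
\begin{equation}
T_c(\mu)=\frac\lambda{4\pi\ell}\sqrt{\frac{n+1}{\lambda+(n-1)(1+\mu^2)-\eta}}\qquad\text{for some }\ 0\leq\eta\leq\frac q{r_*^n}<1 .
\label{Tc}
\end{equation}
The critical temperature decreases strictly to zero as $|\mu|$ grows. At any fixed $0<T<T_c(0)$, the chemical potential therefore drives exactly one transition, with the hairy phase on the side of small $|\mu|$.

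We now turn to dynamical stability. Let $\xi=r_+x\in[0,1]$. Eliminating $m$ from (\ref{H}) by means of $H'(x_+)=-\tau$, we find
\begin{equation}
\frac{H''}2=-1+\frac n2(2-\tau r_+)\xi^{n-1}+\frac{Dq}{2r_+^n}\big[n\xi^{n-1}-(n+1)\xi^n\big]+n\mu^2\big[(2n-1)\xi^{2n-2}-n\xi^{n-1}\big].
\label{Hpp}
\end{equation}
The first bracket is at most $[(n-1)/(n+1)]^{n-1}\leq1/4$. The second is convex in $\xi^{n-1}$, so it is at most $n-1$. Using $\tau\geq0$ and $q<r_+^n$, we get $W\geq4/\delta+(7n-50)/8-n(n-1)\mu^2$. Since $n\geq5$, we have $W\geq1/8$ throughout the exterior if
\begin{equation}
n(n-1)\,\mu^2\leq\frac4\delta-2 .
\label{window}
\end{equation}
In this range the hairy black hole is radially stable at every temperature, and the modes (\ref{angular}) are stable too.

Some bound of this type is necessary. At $T=0$, put $w=H''(x_+)/2$, so that $H\simeq w(x_+-x)^2$ and $W\simeq\gamma-w$ near the horizon. Since the constant $1/4$ in Hardy's inequality is sharp, (\ref{form}) takes negative values if $w>4\gamma/3$. This is the familiar violation of the Breitenlohner-Freedman bound in the near horizon region \cite{HHH}. By (\ref{Hpp}), it occurs once $n(n-1)\mu^2$ exceeds $16/(3\delta)+O(1)$. For small $\delta$, (\ref{window}) is thus optimal up to a factor $4/3$.

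The transition also takes place at fixed charge. For $r_+\leq r_*$, (\ref{T}) gives $\tau r_+\leq-1+q/r_+^n-(n-1)e^2/r_+^{2n-2}$. Suppose that
\begin{equation}
q^{2-2/n}\leq(n-1)e^2\leq\frac1n\Big(\frac4\delta-2\Big)r_*^{2n-2},
\label{charges}
\end{equation}
an interval that is not empty for small $a$. Considering separately $r_+^n\geq q$ and $r_+^n<q$, the first inequality makes $\tau$ negative for all $r_+\leq r_*$. Every hairy black hole with this charge therefore has $r_+>r_*$, and the negative entropy branch of \cite{GGGO} is absent. The second inequality then implies (\ref{window}). This completes the proof that the solutions (\ref{bh}) admit ghost free condensation at low temperature if and only if $\sigma=-1$ and $D\geq7$.

One may still ask whether some other amplitude of the scalar field is preferred to both $\rho=0$ and $\rho=1$. By (\ref{stress}), the Hamiltonian constraint is solved for any constant $\rho$ by (\ref{bh}) with $q\to U(\rho)/n$. This gives the Landau function
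\begin{equation}
\mathcal G(r,\rho)=\mathcal G(r,0)-\frac1r\big[U(\rho)+\tau r\,Z(\rho)\big].
\end{equation}
The combination $U+\lambda Z$ has a double zero at $\rho=1$. Comparing the highest and lowest coefficients,
\begin{equation}
U+\lambda Z=-\rho^{n-4}(\rho^2-1)^2\Big[|b_0|\rho^2+a(1-\delta)\Big(\frac\lambda{n-4}-\frac{n-5}3\Big)\Big].
\label{landau}
\end{equation}
This is non-positive if $\lambda\geq(n-4)(n-5)/3$. That condition always holds in $D=7$, and in higher dimensions it holds for $\delta$ close enough to $4/n$. Under it one also has $U(\rho)\leq U(1)$.\footnote{Let $w=\rho^2$. The function $\rho^{4-n}\theta U$ is a cubic in $w$ that vanishes at $w=1$, where its first three derivatives are negative. So the maximum of $U$ is at a stationary point with $w\leq1$. There, (\ref{identity}) gives $DU=2a\rho^{n-4}[(n-5)P+2wP']$ with $P=(1-w)(1-\delta-w)$, and we need $DU\leq4a\delta$. For $w\geq1-\delta$ this follows from $P\leq0$ and $P'\leq\delta$. For $w<1-\delta$ we have $P'<0$, which settles $n=5$. For $n\geq6$ we also use $\rho^{n-4}P\leq w^{(n-4)/2}(1-w)^2\leq16/(3n^2)$, so it suffices that $n\delta\geq8(n-5)/(3n)$. The condition on $\lambda$ reads $n\delta\geq4(n-5)(n+2)/(n^2+3n-22)$, which is stronger.} In addition, $Z\leq0$ by (\ref{Zmodel}) and $z<0$. For $\tau r\geq\lambda$, the maximum of $U+\tau rZ$ is then attained at $\rho=0$. For $\tau r\leq\lambda$, this function is a convex combination of $U$ and $U+\lambda Z$, so its maximum is at $\rho=1$. The dominant exact phase is therefore the absolute minimum of $\mathcal G(r,\rho)$ over $r\geq r_*$ and $\rho\geq0$. When the condition on $\lambda$ fails, a third phase with small $\rho$ could intervene.

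As an example, take $D=7$, $\delta=1/5$ and $a=2\ell^5/5$, so that
\begin{equation}
(b_0,b_1,b_2,b_3)=-a\Big(\frac{73}{35},\,\frac15,\,\frac3{200},\,\frac1{450}\Big),\qquad q=\frac{4a}{175},\qquad z=-\frac{2a}5,\qquad\gamma=23,\qquad\lambda=\frac27 .
\end{equation}
Condition (\ref{strength}) holds, and the hairy phase is radially stable for $\mu^2\leq9/10$. Since $q/r_*^5<0.06$, setting $\eta=0$ in (\ref{Tc}) gives the whole coexistence line to better than one percent.

\section{Generic couplings}

Finally, we remove the constraint on the couplings. Start from the model (\ref{couplings}), with $\mu$ in the range (\ref{window}) or $e$ in the range (\ref{charges}), and fix a compact interval of positive temperatures with $T_c$ in its interior. We will show that for all couplings $b_k$ sufficiently close to (\ref{couplings}), hairy black holes exist throughout this interval and the transition persists. Conditions (\ref{tuning}) now have no common solution in general, and $\psi$ is not constant.

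Take $h=-Hdt^2+dx^2/H$, $r=1/u(x)$ and $\psi=\psi(x)$, and define a mass function $m(x)$ by
\begin{equation}
Hu'^2=\frac1{\ell^2}+\sigma u^2-m\,u^{n+1}+e^2u^{2n}.
\label{massfunction}
\end{equation}
We have $s=\sigma-H\psi'^2$, $B^t_t=H'\psi'/2+H\psi'^2$ and $B^x_x=H'\psi'/2+H\psi''$. The Einstein equations with source (\ref{stress}) become
\begin{equation}
nu''=u^{n+1}\,\theta Z\,(\psi''-\psi'^2),\qquad nm'=u'\big[U-\theta Z\,(H'\psi'+2H\psi'')\big].
\label{static}
\end{equation}
Together with the derivative of (\ref{massfunction}), these imply
\begin{equation}
\big(nu'-u^{n+1}\theta Z\,\psi'\big)H'=n\big[2\sigma u-(n+1)mu^n+2ne^2u^{2n-1}\big]-u^{n+1}\big(U-2\,\theta Z\,H\psi'^2\big).
\label{Hprime}
\end{equation}
The exact solution has $u=x$, $m(x)=m(0)+qx$ and $\psi=0$. Near it, $H$ and $H'$ are analytic functions of $X=(u,u',m,\psi,\psi')$, including at the boundary $u=0$.

When (\ref{Hprime}) is differentiated, the term $nu''$ cancels $u^{n+1}\theta Z\,\psi''$, so $\psi''$ enters $H''$ only through the product $H\psi''$. The scalar equation (\ref{scalar}) is then linear in $H\psi''$, with a coefficient close to $-2\,\theta^2Z(N)\neq0$. It can be solved as
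\begin{equation}
H\psi''=J(X),
\label{J}
\end{equation}
with $J$ analytic in $X$, $e$ and the couplings. For the couplings (\ref{couplings}), $J=W\psi-H'\psi'$ up to terms quadratic in $(\psi,\psi')$. Equations (\ref{static}) and (\ref{J}) form a first order system for $X$ that is regular wherever $H\neq0$.

To treat the horizon, use a parameter $\zeta$ with $d/d\zeta=-H\,d/dx$. The resulting vector field is analytic, and it vanishes on the surface $H=J=0$. Since $\partial H/\partial m\neq0$ and $\partial J/\partial\psi'=\tau\neq0$ at the exact horizon, this surface is parametrized by the horizon values $(u_+,u'_+,\psi_+)$. Linearizing there gives $dH/d\zeta=\tau H$ and $dJ/d\zeta=-\tau J$, so the eigenvalues are $\tau,-\tau,0,0,0$.

By the strong unstable manifold theorem \cite{HPS}, each nearby fixed point lies on a smooth invariant curve tangent to the expanding direction, and this curve depends smoothly on the point and on the parameters. Along it $H$ is a smooth coordinate and $dx=dH/H'$, so it defines a solution that is smooth across the horizon. By smooth dependence on initial data, this solution extends to $u=0$, which we place at $x=0$.

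It remains to impose $u'(0)=1$, which normalizes the time coordinate, together with $H'(x_+)=-\tau$ and $\psi'(0)=0$. At fixed chemical potential we also treat $e$ as an unknown and impose $\mu=(n-1)e\int_0^{x_+}u^{n-2}dx$. At the exact solution, the Jacobian of these conditions is block diagonal, because $\psi$ decouples at linear order. The metric block is invertible by (\ref{heat}). The remaining entry is $\chi'(0)$, where $\chi$ is the regular solution of $(H\chi')'=W\chi$ with $\chi(x_+)=1$. Integration by parts gives
\begin{equation}
-\frac{\chi(0)\chi'(0)}{\ell^2}=\mathcal Q[\chi]>0,
\end{equation}
so this entry does not vanish. The implicit function theorem now yields a locally unique hairy black hole, which depends smoothly on $\tau$, on $e$ or $\mu$, and on all the $b_k$.

By (\ref{static}), $u'=1+O(x^{n+2})$ and $m=m(0)+O(x)$, so the metric has the standard AdS asymptotics. By (\ref{Hprime}), $H'(0)=0$. The boundary is thus totally geodesic for $\tilde g$, so the boundary condition holds and the scalar sector gives no surface term at infinity. The Euclidean action in Hamiltonian form then reduces to the mass term and the Lovelock horizon term \cite{JM,BTZ}, which gives
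\begin{equation}
\mathcal F=n\,m(0)-\tau\big[r_+^n+Z(\rho_+)\big],\qquad\mathcal G=\mathcal F-2n\mu e .
\end{equation}
These functions are smooth in the temperature and the couplings, while the RN free energy does not depend on the $b_k$. For the couplings (\ref{couplings}), $\Delta$ changes sign in our interval and $\partial\Delta/\partial\tau>0$ throughout it. Both properties are preserved by a small change of the couplings, as is the positivity of the entropy and of the specific heat. There is therefore again a single first order transition in the interval, with the hairy phase at the lower temperatures.

Let us point out what has not been shown. Stability with backreaction has been established for radial perturbations of the exact solutions. Modes that depend on $\Sigma$ were treated only on a fixed metric, and their mixing with gravitational and electromagnetic waves remains to be studied. We have not excluded other solutions, far from those considered here, with lower free energy. Also, as in \cite{GGGO}, the scalar field has no quadratic action around $\phi=0$, so the RN phase enters only through its free energy.

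In summary, the charged black holes (\ref{bh}) undergo a unique first order condensation transition exactly when $q>0>z$. For spherical horizons the condensate is a ghost, and with quadratic couplings it also has a growing mode. For hyperbolic horizons, a cubic coupling in any $D\geq7$ gives a ghost free and radially stable hairy phase with positive entropy, bounded by the coexistence line (\ref{Tc}). This transition persists on an open set of theories.

\end{document}
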